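# A short proof of the many-particle limit for the Groma–Balogh equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni, van Meurs, Peletier and Scardia proved that positive and negative particles with a slowly regularised logarithmic interaction converge, along subsequences, to solutions of the Groma–Balogh equations. We give a short, self-contained proof under weaker hypotheses, covering isotropic and slip-confined motion together. One elementary Fourier inequality replaces the Orlicz-space theory and both Aubin–Lions arguments of the original proof. A change of variables replaces its vanishing-viscosity construction.

## 1. Previous results and what is new

The Groma–Balogh equations [2] describe the densities $\rho^\pm$ of positive and negative dislocations on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$:

$$
\partial_t\rho^\pm=\pm\operatorname{div}\big(\rho^\pm(u+M\nabla U)\big),\qquad u=M\nabla V*(\rho^+-\rho^-). \tag{1}
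$$

Here $V$ is a singular interaction potential and $U$ is an external potential. The mobility is $M=I$ for isotropic motion and $M=e_1\otimes e_1$ for motion confined to slip planes.

### Previous results

Cannone, El Hajj, Monneau and Ribaud [3] used an entropy inequality to prove global existence for edge dislocations with $L\log L$ data. Building on this, Garroni, van Meurs, Peletier and Scardia [1] derived (1) from a system of $n$ particles in which $V$ is regularised at a scale $\delta_n$ that tends to zero slowly enough. This is their main theorem, Theorem 3.3, and Theorem 3.9 is its slip-confined version. We use the numbering of the arXiv version. Their counterexamples for rapidly vanishing $\delta_n$ are a separate result, not treated here.

We know of no other proof of this theorem. The later mean-field results [4, 5] for signed particles concern systems with noise. The deterministic results [6, 7] concern one species and need a regular solution of the limit equation.

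### What is new

The main difficulty is to pass to the limit in the product $\rho^\pm u$. In [1] this is done by proving strong compactness of the velocities in an exponential Orlicz space. We bypass that step. Each Fourier mode of $u$ converges as soon as the measures converge weakly, and Lemma 2 shows that the modes above $2^J$ contribute only $O(J^{-1/2})$ to the flux. The same lemma shows that the flux is integrable and gives equicontinuity in time.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Regularised solution and its stability | Particle approximation, splitting the Wasserstein distance by sign and differentiating it (Proposition 2.2, Lemmas 2.3, 3.5) | One Lipschitz ODE and one fixed coupling |
| Entropy bound | Added viscosity, parabolic regularity, a comparison principle, an extra limit identified by uniqueness (Lemma 3.7) | Change of variables |
| Meaning and convergence of $\rho^\pm u$ | Orlicz duality and Hölder inequalities, continuous and compact Trudinger embeddings, an estimate on $\partial_tu$, Aubin–Lions–Simon (Lemma 3.1, Theorem 3.6, Appendix) | Lemma 2 |
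| Uniformity in time | Aubin–Lions–Simon a second time | Lemma 2 and Arzelà–Ascoli |

The hypotheses are also weaker:

- The factor $e^{3\lambda T}$ in the slowness condition becomes $e^{2\lambda T}$, and the 2-Wasserstein distance becomes the 1-Wasserstein distance.
- The discrete and continuum data need not give the same mass to each species.
- The Orlicz-space convergence assumed in (V3) of [1] is dropped, and $U\in C^2$ suffices.
- The kernel may be slightly more singular than logarithmic (Section 5).

### Borrowed ideas

Comparing the particles with a regularised continuum solution is the strategy of [1]. The entropy inequality comes from [3], and its Fourier form (9) from [1]; both are proved below. Step 1 is Dobrushin's coupling argument [8], written with characteristic flows as in [9]. Lemma 2 is a quantitative form of the known compact embedding $L\log L\subset H^{-d/2}$. That embedding follows from Trudinger's inequality [10] and is familiar for the two-dimensional Euler equations; see [11], which also uses dyadic decompositions. The proof below does not invoke any of these results.

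## 2. The theorem

### Notation

A particle is a point $z=(x,b)$ of $Z=\mathbb T^d\times\{\pm1\}$. We give $Z$ Lebesgue measure $dz$ on each of its two tori, and the metric

$$
\operatorname{dist}\big((x,b),(y,c)\big)=|x-y|+\sqrt d\,|b-c|,
$$

where $|x-y|$ is the distance on the torus. A probability measure $\rho\in\mathcal P(Z)$ is the same as a pair $(\rho^+,\rho^-)$ of nonnegative measures on $\mathbb T^d$ with total mass one. We equip $\mathcal P(Z)$ with the distance

$$
W_1(\mu,\nu)=\min_\gamma\int\operatorname{dist}(z,w)\,d\gamma(z,w),
$$

where $\gamma$ ranges over the couplings of $\mu$ and $\nu$.

Put $\operatorname{Ent}(\rho)=\int_Z\rho\log\rho\,dz$ if $\rho$ has a density, and $\operatorname{Ent}(\rho)=+\infty$ otherwise. Since $s\log s\ge-1/e$ and $Z$ has volume 2,

$$
0\le\int_Z\rho\log_+\rho\,dz\le \operatorname{Ent}(\rho)+1. \tag{2}
$$

Besides basic real analysis and ODE theory, we use two textbook facts [12, Chapters 5 and 7]:

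- $(\mathcal P(Z),W_1)$ is a compact metric space, and convergence in it is weak convergence of measures.
- $\operatorname{Ent}$ is lower semicontinuous on this space.

For $k\in\mathbb Z^d$ write $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\hat f(k)=\int_{\mathbb T^d} e^{-2\pi ik\cdot x}f(x)\,dx$. A norm without a subscript is the $H^{d/2}$ norm:

$$
\|f\|^2=\sum_k\langle k\rangle^d|\hat f(k)|^2 .
$$

### Statement

Fix $d\ge1$, $T>0$, a symmetric matrix $0\le M\le I$, a function $U\in C^2(\mathbb T^d)$ and a distribution $V$ on $\mathbb T^d$. For each $n$, let $V_n\in W^{2,\infty}(\mathbb T^d)$ be real-valued, and let $\lambda_n$ be a Lipschitz constant of $\nabla V_n$. Consider $n$ particles with fixed signs $b_i$, moving by

$$
\dot x_i=-b_iM\Big(\frac1n\sum_{j=1}^n b_j\nabla V_n(x_i-x_j)+\nabla U(x_i)\Big). \tag{3}
$$

Their empirical measure is $\mu_n(t)=\frac1n\sum_i\delta_{(x_i(t),b_i)}\in\mathcal P(Z)$.

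**Theorem 1.** *Let $\rho_n^\circ,\rho^\circ\in\mathcal P(Z)$ and $A>0$. Assume that:*

- **(H1)** *for every $k\neq0$, we have $0\le \hat V_n(k)\le A\langle k\rangle^{-d}$ for all $n$, and $\hat V_n(k)\to\hat V(k)$;*
- **(H2)** *$\rho_n^\circ\to\rho^\circ$ weakly and $\sup_n\operatorname{Ent}(\rho_n^\circ)<\infty$;*
- **(H3)** *$e^{2\lambda_nT}\,W_1(\mu_n(0),\rho_n^\circ)\to0$.*

*Then every subsequence of $(\mu_n)$ has a further subsequence that converges in $W_1$, uniformly on $[0,T]$, to a solution $\rho\in C([0,T];\mathcal P(Z))$ of (1) with $\rho(0)=\rho^\circ$. More precisely, with $u=M\nabla V*(\rho^+-\rho^-)$,*

$$
\sup_{t\in[0,T]}\operatorname{Ent}(\rho(t))<\infty,\qquad u\in L^2(0,T;H^{d/2}),\qquad \int_0^T\!\!\int_Z|u|\,d\rho(t)\,dt<\infty, \tag{4}
$$

*and for every $\varphi\in C_c^\infty([0,T)\times Z)$,*

$$
R_\varphi(\rho,u):=\int_0^T\!\!\int_Z\big(\partial_t\varphi-b\,(u+M\nabla U)\cdot\nabla\varphi\big)\,d\rho(t)\,dt+\int_Z\varphi(0,\cdot)\,d\rho(0)=0. \tag{5}
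$$

### Theorem 1 contains Theorems 3.3 and 3.9 of [1]

Take $V_n=V_{\delta_n}$. Take $M=I$ for Theorem 3.3, and $d=2$, $M=e_1\otimes e_1$ for Theorem 3.9. The 2-Wasserstein distance $\mathbf W$ of [1] is built on a bounded metric equivalent to ours. Hence $W_1\le C_d\mathbf W$ and $\mathbf W^2\le C_dW_1$.

*Hypotheses.* Assumptions (V1) and (V2) of [1], with the distributional convergence in (V3), give (H1). The approximating data of [1] satisfy (H2) by definition. The slowness condition of [1] is $e^{3\lambda_nT}\mathbf W(\mu_n(0),\rho_n^\circ)\to0$ with $\lambda_n=\|D^2V_{\delta_n}\|_{L^\infty}$, and it implies (H3).

*Conclusion.* Uniform convergence in $W_1$ gives uniform convergence in $\mathbf W$. A solution in the sense of [1] must satisfy (5), $u\in L^1(0,T;H^{d/2})$ and $\rho^\pm\in L^\infty(0,T;L\log L)$. The last condition amounts to a uniform bound on $\int\rho^\pm\log(e+\rho^\pm)\,dx$. Both regularity conditions therefore follow from (4) and (2).

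*Subsequences.* The displayed statements in [1] omit two points that their proofs make explicit: $\delta_n\to0$, and the convergence holds "along a subsequence" (see the end of the proof of Theorem 3.3 there). We prove the theorem in the same sense. It follows that the distance from $\mu_n$ to the set of solutions tends to zero along the whole sequence, and that the whole sequence converges if the solution is unique. Neither [1] nor this paper proves convergence of the whole sequence in general. Uniqueness is stated as open in [1], and the authors of [13] report knowing no uniqueness result even for $d=1$.

## 3. High frequencies carry little flux

For an integer $J\ge0$, let $S_Jf$ be the part of the Fourier series of $f$ with $\langle k\rangle<2^J$. In particular, $S_0f=0$.

**Lemma 2.** *If $\rho\in\mathcal P(Z)$ has finite entropy and $f\in H^{d/2}(\mathbb T^d;\mathbb R^d)$, then for every $J\ge0$,*

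$$
\int_Z|f-S_Jf|\,d\rho\le C_d\,\frac{2+\operatorname{Ent}(\rho)}{\sqrt{J+1}}\,\|f\|.
$$

*Proof.* For $j\ge1$ put $f_j=S_jf-S_{j-1}f$. This function has at most $2^{(j+1)d}$ frequencies, all with $\langle k\rangle\ge2^{j-1}$. By Parseval and Cauchy–Schwarz,

$$
\|f_j\|_{L^1}\le\|f_j\|_{L^2}\le2^{-(j-1)/2}\|f_j\|,\qquad
\|f_j\|_{L^\infty}\le\sum_k|\hat f_j(k)|\le 2^d\|f_j\|.
$$

Considering separately the cases $\rho\le2^{j/4}$ and $\rho>2^{j/4}$ gives the pointwise inequality

$$
\rho\le 2^{j/4}+\frac{4}{j\log2}\,\rho\log_+\rho .
$$

Multiply it by $|f_j|$ and integrate over $Z$. Use the $L^1$ bound on the first term, and the $L^\infty$ bound with (2) on the second:

$$
\int_Z|f_j|\,d\rho\le C_d\Big(2^{-j/4}+\frac{1+\operatorname{Ent}(\rho)}{j}\Big)\|f_j\|
\le C_d'\,\frac{2+\operatorname{Ent}(\rho)}{j}\,\|f_j\|. \tag{6}
$$

The partial sums of $\sum_jf_j$ converge to $f$ in $L^2$, so $|f-S_Jf|\le\sum_{j>J}|f_j|$ almost everywhere. Sum (6) over $j>J$ and apply Cauchy–Schwarz, using $\sum_j\|f_j\|^2=\|f\|^2$ and $\sum_{j>J}j^{-2}\le2/(J+1)$. ∎

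## 4. Proof of Theorem 1

Let $L$ be a Lipschitz constant of $\nabla U$. Constants $C$ do not depend on $n$, $J$ or the time variables.

We may assume that each $V_n$ is smooth. Indeed, convolve $V_n$ with the heat kernel at a time $\varepsilon_n\le1/n$. This multiplies $\hat V_n(k)$ by $e^{-4\pi^2\varepsilon_n|k|^2}$ and preserves the hypotheses, with the same $\lambda_n$. For fixed $n$, the smoothed gradient tends uniformly to $\nabla V_n$ as $\varepsilon_n\to0$. By continuous dependence for the Lipschitz ODE (3), we can choose $\varepsilon_n$ so that every trajectory changes by at most $1/n$ on $[0,T]$. This does not affect the conclusion.

### Step 1. A continuum solution close to the particles

Fix $n$. For $z=(x,b)$ and $z'=(x',b')$ put

$$
G(z,z')=-bM\big(b'\nabla V_n(x-x')+\nabla U(x)\big).
$$

The gradient of a $C^1$ function on the torus vanishes somewhere, so $|\nabla V_n|\le\sqrt d\,\lambda_n$ and $|\nabla U|\le\sqrt d\,L$. By our choice of metric,

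$$
|G(z,z')-G(w,w')|\le(\lambda_n+L)\operatorname{dist}(z,w)+\lambda_n\operatorname{dist}(z',w'). \tag{7}
$$

Given $\nu\in\mathcal P(Z)$, define maps $\Phi^\nu_t(z)=(x+\xi_t(z),b)$ by solving

$$
\dot\xi_t(z)=\int_ZG\big(\Phi^\nu_t(z),\Phi^\nu_t(z')\big)\,d\nu(z'),\qquad \xi_0=0.
$$

By (7), this is a globally Lipschitz ODE for $\xi$ in the Banach space $C(Z;\mathbb R^d)$. It therefore has a unique solution on $[0,T]$.

Write $\Phi_t$ for the maps obtained from $\nu=\mu_n(0)$, and $\Psi_t$ for those obtained from $\nu=\rho_n^\circ$. At the atoms of $\mu_n(0)$ the equation for $\Phi_t$ is exactly (3), so $\mu_n(t)$ is the push-forward $(\Phi_t)_\#\mu_n(0)$. Define

$$
\rho_n(t)=(\Psi_t)_\#\rho_n^\circ.
$$

Let $\gamma$ be an optimal coupling of $\mu_n(0)$ and $\rho_n^\circ$, and put

$$
Q(t)=\int\operatorname{dist}\big(\Phi_t(z),\Psi_t(w)\big)\,d\gamma(z,w).
$$

Subtracting the two ODEs gives

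$$
\operatorname{dist}(\Phi_tz,\Psi_tw)\le\operatorname{dist}(z,w)+\int_0^t\!\!\int\big|G(\Phi_sz,\Phi_sz')-G(\Psi_sw,\Psi_sw')\big|\,d\gamma(z',w')\,ds.
$$

Integrate against $\gamma$ and use (7) to get $Q(t)\le Q(0)+(2\lambda_n+L)\int_0^tQ(s)\,ds$. Since $W_1(\mu_n(t),\rho_n(t))\le Q(t)$, Gronwall's inequality and (H3) give

$$
\sup_{t\in[0,T]}W_1(\mu_n(t),\rho_n(t))\le e^{(2\lambda_n+L)T}\,W_1(\mu_n(0),\rho_n^\circ)\longrightarrow0.
$$

It remains to prove the conclusion of the theorem for $\rho_n$ in place of $\mu_n$.

### Step 2. The entropy bound

Put

$$
\kappa_n=\rho_n^+-\rho_n^-,\qquad u_n=M\nabla V_n*\kappa_n,\qquad v_n=-b\,(u_n+M\nabla U).
$$

By construction, $\Psi_t$ is the flow of $v_n$. Both $v_n$ and $\nabla v_n$ are continuous in $(t,z)$, because $V_n$ is smooth, $U\in C^2$ and $\rho_n$ is weakly continuous in time. So $\Psi_t$ is a $C^1$ diffeomorphism of each of the two tori. The change of variables formula and Liouville's formula give

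$$
\rho_n(t)\circ\Psi_t=\frac{\rho_n^\circ}{\det\nabla\Psi_t},\qquad
\log\det\nabla\Psi_t=\int_0^t(\operatorname{div}v_n)(s,\Psi_s)\,ds.
$$

Take the logarithm of the first identity and integrate against $\rho_n^\circ$. Since $\operatorname{div}v_n$ is bounded, this yields

$$
\operatorname{Ent}(\rho_n(t))=\operatorname{Ent}(\rho_n^\circ)+\int_0^t\!\!\int_{\mathbb T^d}\kappa_n\operatorname{div}(u_n+M\nabla U)\,dx\,ds. \tag{8}
$$

We have $\hat u_n(k)=2\pi i\,Mk\,\hat V_n(k)\hat\kappa_n(k)$ and $|Mk|^2\le k\cdot Mk$. Hence, by (H1),

$$
\|u_n\|^2\le4\pi^2A\sum_k(k\cdot Mk)\,\hat V_n(k)\,|\hat\kappa_n(k)|^2=-A\int_{\mathbb T^d}\kappa_n\operatorname{div}u_n\,dx. \tag{9}
$$

The equality follows by integrating the uniformly convergent Fourier series of $\operatorname{div}u_n$ against $\kappa_n$.

Also $|\operatorname{div}(M\nabla U)|\le Ld$ and $\|\kappa_n\|_{L^1}\le1$. So (8) and (9) give

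$$
\operatorname{Ent}(\rho_n(t))+\frac1A\int_0^t\|u_n\|^2\,ds\le\operatorname{Ent}(\rho_n^\circ)+TLd.
$$

By (H2) and the lower bound $\operatorname{Ent}\ge-1$ from (2),

$$
\sup_{t\in[0,T]}\operatorname{Ent}(\rho_n(t))\le C,\qquad\int_0^T\|u_n\|^2\,dt\le C. \tag{10}
$$

### Step 3. Compactness

For $s<t$, couple $\rho_n(s)$ and $\rho_n(t)$ along the flow. Lemma 2 with $J=0$, together with (10), gives

$$
W_1(\rho_n(s),\rho_n(t))\le\int_s^t\!\!\int_Z|v_n|\,d\rho_n(r)\,dr\le C\int_s^t\big(1+\|u_n(r)\|\big)\,dr\le C\sqrt{t-s}.
$$

Since $\mathcal P(Z)$ is compact, Arzelà–Ascoli applies. Every subsequence of $(\rho_n)$ has a further subsequence that converges uniformly to some $\rho\in C([0,T];\mathcal P(Z))$. We work along it from now on. By (H2), $\rho(0)=\rho^\circ$.

Put $\kappa=\rho^+-\rho^-$ and $u=M\nabla V*\kappa$. For each $k$, the function $b\,e^{-2\pi ik\cdot x}$ is Lipschitz on $Z$, so $\hat\kappa_n(t,k)\to\hat\kappa(t,k)$ uniformly in $t$. By (H1), $\hat u_n(t,k)\to\hat u(t,k)$ uniformly in $t$ as well. Thus, for each fixed $J$,

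$$
S_Ju_n\to S_Ju\quad\text{uniformly on }[0,T]\times\mathbb T^d. \tag{11}
$$

The bounds (10) also hold for $(\rho,u)$. The first follows from lower semicontinuity of the entropy. The second follows from Fatou's lemma in the variables $(t,k)$.

### Step 4. The limit equation

Apply Lemma 2 at almost every time, and use the bounds (10) for both $(\rho_n,u_n)$ and $(\rho,u)$. This gives

$$
\int_0^T\!\!\int_Z|u_n-S_Ju_n|\,d\rho_n(t)\,dt+\int_0^T\!\!\int_Z|u-S_Ju|\,d\rho(t)\,dt\le\frac{C}{\sqrt{J+1}}. \tag{12}
$$

The case $J=0$ completes the proof of (4).

Fix $\varphi\in C_c^\infty([0,T)\times Z)$. Integrating $\frac{d}{dt}\varphi(t,\Psi_t(z))$ over $[0,T]$ and against $\rho_n^\circ$ shows that $R_\varphi(\rho_n,u_n)=0$. By (12), therefore,

$$
\begin{aligned}
|R_\varphi(\rho,u)|&=|R_\varphi(\rho,u)-R_\varphi(\rho_n,u_n)|\\
&\le|R_\varphi(\rho,S_Ju)-R_\varphi(\rho_n,S_Ju_n)|+\frac{C\,\|\nabla\varphi\|_{L^\infty}}{\sqrt{J+1}}.
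\end{aligned}
$$

For fixed $J$, the first term on the last line tends to zero as $n\to\infty$. Indeed, the integrands are continuous and converge uniformly by (11), while $\rho_n(t)\to\rho(t)$ weakly for every $t$. Letting $J\to\infty$ then gives (5). ∎

## 5. Beyond the logarithmic singularity

In [1, Section 1.5] the authors remark that they know of no result for singularities stronger than logarithmic. The proof above allows slightly stronger ones.

**Corollary 3.** *Let $0\le\theta<1$ and $\omega(k)=\langle k\rangle^d\,(1+\log_2\langle k\rangle)^{-\theta}$. Theorem 1 remains true if the upper bound in (H1) is weakened to $\hat V_n(k)\le A/\omega(k)$, and $H^{d/2}$ in (4) is replaced by the space with norm $\|f\|_\omega^2=\sum_k\omega(k)|\hat f(k)|^2$.*

*Proof.* Since $\omega$ is bounded below by a positive constant, this space is contained in $L^2$. In the proof of Lemma 2 we have $\|f_j\|\le(2j)^{\theta/2}\|f_j\|_\omega$. Insert this in (6) and use $\sum_{j>J}j^{\theta-2}\le C_\theta(J+1)^{\theta-1}$. This gives

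$$
\int_Z|f-S_Jf|\,d\rho\le C_{d,\theta}\,\frac{2+\operatorname{Ent}(\rho)}{(J+1)^{(1-\theta)/2}}\,\|f\|_\omega.
$$

Inequality (9) holds for $\|u_n\|_\omega$, because $0\le\omega(k)\hat V_n(k)\le A$ for $k\ne0$. Section 4 now applies with $\|\cdot\|_\omega$ in place of $\|\cdot\|$ and $(J+1)^{(1-\theta)/2}$ in place of $\sqrt{J+1}$. ∎
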